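\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}

\title{Transience of the frog model at any density: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the frog model, random walkers wake the sleeping particles they meet, which
then become random walkers themselves. Johnson and Rolla proved that on the
$d$-ary tree the model can be transient however large the mean number of
particles per site is. We give a short, self-contained proof by a union bound
over closed paths, in which a fractional moment of the number of particles
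takes the place of the mean. The same bound covers distributions with infinite
mean and all nonamenable graphs of bounded degree.
\end{abstract}

\section{Introduction}

The frog model on a graph with root $\rho$ starts with one active particle, or
frog, at $\rho$, and with $\eta(v)$ sleeping frogs at each vertex $v\ne\rho$.
The counts $\eta(v)$ are i.i.d.\ with a law $\pi$ on $\{0,1,2,\dots\}$, and we
put $\eta(\rho)=1$. Independently of the counts and of each other, let
$S(v,i)=(S_t(v,i))_{t\ge0}$ be simple random walks started at $v$. The frogs at
$v$ wake at the first time $\tau$ that an active frog is at $v$, with $\tau=0$
for the root. From then on, the $i$th of them is at $S_{t-\tau}(v,i)$ at
time~$t$. A realization is \emph{transient} if the total number of visits to
$\rho$ is finite, and \emph{recurrent} otherwise.

On $\mathbb{Z}^d$, every $\pi\neq\delta_0$ gives recurrence \cite{AMPR}. On the
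$d$-ary tree with $d\ge2$, both behaviors occur. Hoffman, Johnson and Junge
\cite{HJJ16} proved recurrence for Poisson counts with large mean, and
transience for counts with mean less than $(d-1)^2/(4d)$. Johnson and Junge
\cite[Open Question~11]{JJ} asked whether the mean of $\pi$ alone decides
between the two. Johnson and Rolla showed that it does not.

\begin{theorem}[Johnson and Rolla \cite{JR}]\label{thm:main}
For every $d\ge2$ and every $\mu\in(0,\infty)$, there is a law $\pi$ with mean
$\mu$ for which the frog model on the $d$-ary tree is a.s.\ transient.
\end{theorem}

We give a new proof in \S\ref{sec:proof}. It uses no result from the
literature beyond the Borel--Cantelli lemma. In \S\ref{sec:more} we read off
from the same computation the extensions sketched in \cite[\S3]{JR}, to laws
with infinite mean and to laws that leave no site empty. The latter is obtained
there for $d\ge14$ and here for $d\ge6$. We also extend the theorem to
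nonamenable graphs of bounded degree.

The proof in \cite{JR}, the only earlier one we know, takes place on the
$(d+1)$-regular tree. It sorts the visited sites into generations, weights each
site by its level relative to a fixed end of the tree, and shows that the
expected weight contracts from one generation to the next. The contraction
comes from a sum over levels and distances, estimated in six regions. Finite
total weight is then shown to imply finitely many visits to level zero, and
\cite[Corollary~16]{HJJ17} carries the result over to the $d$-ary tree. Our
proof works on the $d$-ary tree itself and bounds directly the probability that
the root is occupied at time $n$. It needs no generations, hitting
probabilities, vertex counts or comparison between trees.

Several ingredients are borrowed. From \cite{JR} we take the choice of $\pi$
and the insight that frogs from one site that do the same thing should be
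counted only once. Describing the model by chains of activations is standard;
see Alves, Machado and Popov \cite{AMP}. Their Theorem~1.2 also uses a
fractional moment of $\pi$, to prove extinction on trees when frogs have short
lifetimes. The inequality $\min\{1,x\}\le x^s$ is the usual starting point of
fractional moment arguments, and the bound \eqref{eq:return} below is
classical.

\section{Proofs}\label{sec:proof}

We work on the $d$-ary tree, where the root has degree $d$ and every other
vertex has degree $d+1$. Let $\eta$ denote a random variable with law $\pi$,
and set
\[
  r=\frac{2\sqrt d}{d+1}<1.
\]

The usual route to transience is to bound the expected number of frogs at the
root, as in \cite[Proposition~15]{HJJ16}. This brings in a factor $\E\eta$ for
each activation. We instead count the paths along which activity can get back
to the root, regardless of how many frogs follow them. The effect is to replace
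$\E\eta$ by $\E\eta^s$.

\begin{lemma}\label{lem:main}
Let $0<s\le1$, and suppose that $a=\E\eta^s$ is finite. Let $R_n$ be the event
that some active frog is at $\rho$ at time $n$. Then for all $n\ge1$,
\[
  \P[R_n]\le\bigl((1+a)(d+1)^{1-s}\,r\bigr)^n.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:main}]
Since $r<1$, we can fix $s\in(0,1)$ with $(d+1)^{1-s}r<1$. For an integer
$N\ge\mu$, let $\eta$ equal $N$ with probability $\mu/N$ and $0$ otherwise.
Then $\E\eta=\mu$, while $a=\mu N^{s-1}\to0$ as $N\to\infty$. For large $N$,
the lemma therefore gives $\sum_n\P[R_n]<\infty$. By Borel--Cantelli, the root
is a.s.\ occupied at only finitely many times. As only finitely many frogs are
active at any given time, the model is a.s.\ transient.
\end{proof}

A \emph{path} of length $n$ is a sequence $\gamma=(v_0,\dots,v_n)$ in which
consecutive vertices are adjacent; repetitions are allowed. The probability
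that a simple random walk from $v_0$ begins with $\gamma$ is
\begin{equation}\label{eq:lower}
  p(\gamma)=\prod_{t=0}^{n-1}\frac{1}{\deg v_t}\ \ge\ (d+1)^{-n}.
\end{equation}
Let $\Gamma_n$ be the set of paths of length $n$ from $\rho$ to $\rho$. If
$(X_t)$ is a simple random walk from $\rho$, and $|v|$ is the distance from
$\rho$ to $v$, then
\begin{equation}\label{eq:return}
  \sum_{\gamma\in\Gamma_n}p(\gamma)=\P[X_n=\rho]\le\E\, d^{-|X_n|/2}\le r^n.
\end{equation}
For the last inequality, note that one step multiplies $d^{-|X_t|/2}$ on
average by $\frac{1}{d+1}d^{1/2}+\frac{d}{d+1}d^{-1/2}=r$ if $X_t\neq\rho$, and
by $d^{-1/2}\le r$ if $X_t=\rho$.

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Call a path $\beta$ starting at $v$ \emph{traced} if one of the walks $S(v,i)$
with $1\le i\le\eta(v)$ begins with $\beta$. This event depends only on the
count and the walks assigned to $v$, and not on whether $v$ is ever visited. If
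$v\ne\rho$, then a union bound given $\eta(v)$ and the inequality
$\min\{1,x\}\le x^s$ yield
\begin{equation}\label{eq:traced}
  \P[\beta\text{ is traced}]\le\E\min\{1,\eta\,p(\beta)\}\le a\,p(\beta)^s.
\end{equation}
If $v=\rho$, the probability is $p(\beta)\le p(\beta)^s$.

Suppose that $R_n$ occurs. Choose a frog that is at $\rho$ at time $n$, then a
frog that woke it, and so on back to the initial frog. List these frogs in
order of waking as $f_0,\dots,f_k$, with waking times $0=t_0<\dots<t_k<n$, and
put $t_{k+1}=n$. Following $f_j$ from time $t_j$ to time $t_{j+1}$, for each
$j$ in turn, produces a path $\gamma\in\Gamma_n$. Cutting $\gamma$ at the times
in $T=\{t_1,\dots,t_k\}$ leaves $k+1$ traced paths. These start at distinct
vertices, because frogs from the same vertex wake at the same time.

Now fix any $\gamma\in\Gamma_n$ and $T\subseteq\{1,\dots,n\}\setminus\{n\}$ for
which the pieces start at distinct vertices. The pieces are then traced
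independently, and only the first starts at $\rho$. Since $p(\gamma)$ is the
product of the values of $p$ on the pieces, \eqref{eq:traced} shows that all of
them are traced with probability at most $a^{|T|}p(\gamma)^s$. Sum over
$\gamma$ and $T$, and then apply \eqref{eq:lower} and \eqref{eq:return}:
\begin{align*}
  \P[R_n]\le\sum_{\gamma\in\Gamma_n}\sum_{T}a^{|T|}p(\gamma)^s
  &\le(1+a)^n\sum_{\gamma\in\Gamma_n}p(\gamma)^s\\
  &\le(1+a)^n(d+1)^{(1-s)n}\sum_{\gamma\in\Gamma_n}p(\gamma)
   \le\bigl((1+a)(d+1)^{1-s}\,r\bigr)^n.\qedhere
\end{align*}
\end{proof}

\begin{remark}
At $s=1$, the bound is the familiar first moment bound for a branching random
walk with mean offspring $1+\E\eta$. Taking $s<1$ is possible because a chain
of activations uses each site at most once, so that we need only ask whether a
piece is traced, and not how many frogs trace it. In a branching random walk,
new particles are produced at every visit to a site, and the number of arrivals
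matters.
\end{remark}

\section{Generalizations of the argument}\label{sec:more}

We first sharpen Lemma~\ref{lem:main} and deduce transience for laws with
infinite mean, with or without empty sites. Then we turn to other graphs.

\begin{proposition}\label{prop:criterion}
Let $d\ge2$. The frog model on the $d$-ary tree or on the $(d+1)$-regular tree
is a.s.\ transient if, for some $0<s\le1$,
\begin{equation}\label{eq:criterion}
  1+\E\eta^s<\frac{(d+1)^{2s}}{4d}.
\end{equation}
\end{proposition}

\begin{proof}
The bounds \eqref{eq:lower} and \eqref{eq:return} hold on both trees, with the
same proofs. Consider the pair $(\gamma,T)$ constructed in the proof of
Lemma~\ref{lem:main}, and write $\gamma=(v_0,\dots,v_n)$. For every $t$, an
active frog is at $v_t$ at time $t$. For $t\in T$, no active frog has been at
$v_t$ earlier, so $t$ is the time of the first visit of $\gamma$ to $v_t$. On a
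tree, such a visit is made by a step away from the root, and $\gamma$ has
exactly $n/2$ of these steps. Hence for each $\gamma$ it is enough to sum over
the subsets $T$ of a set of $n/2$ times. This replaces $(1+a)^n$ by
$(1+a)^{n/2}$ and gives
\[
  \P[R_n]\le\biggl(\frac{4d\,(1+a)}{(d+1)^{2s}}\biggr)^{n/2}.
\]
Under \eqref{eq:criterion} this is summable, and Borel--Cantelli applies as
before.
\end{proof}

For $s=1$, condition \eqref{eq:criterion} is the condition
$\E\eta<(d-1)^2/(4d)$ of \cite[Proposition~15]{HJJ16}. To go beyond it, let $m$
be an integer with $0\le m<(d-1)^2/(4d)$, and fix $s\in(0,1)$ with
$1+m<(d+1)^{2s}/(4d)$. Let $Y$ be a positive integer random variable with
$\P[Y\ge k]=1/k$ for $k\geq1$, so that $\E Y=\infty$ and $\E Y^s<\infty$. Let
$B$ be an independent Bernoulli variable with mean $\varepsilon>0$, and set
$\eta=m+BY$. Then
\[
  \eta\ge m,\qquad \E\eta=\infty,\qquad \E\eta^s\le m+\varepsilon\,\E Y^s,
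\]
and \eqref{eq:criterion} holds for small $\varepsilon$. Taking $m=0$ gives a
transient model with infinite mean for every $d\ge2$. For $d\ge6$ we may take
$m=1$, which gives a transient model with infinite mean and no empty sites.

Finally, the proof of Lemma~\ref{lem:main} used the tree only through
\eqref{eq:lower} and \eqref{eq:return}. Let $G$ be any connected graph with
degrees at most $\Delta$ on which simple random walk from $\rho$ satisfies
$\P[X_n=\rho]\le r^n$ for some $r<1$ and all $n$. Every nonamenable connected
graph of bounded degree has this property, with $r$ the spectral radius of the
walk \cite[\S1 and \S10]{Woess}. On $G$, the same proof gives
\[
  \P[R_n]\le\bigl((1+\E\eta^s)\,\Delta^{1-s}\,r\bigr)^n.
\]
Choosing $s$ and then $N$ as in \S\ref{sec:proof}, we conclude that
Theorem~\ref{thm:main} holds on $G$.

\begin{thebibliography}{9}

\bibitem{AMP}
O.~S.~M. Alves, F.~P. Machado and S.~Yu. Popov,
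Phase transition for the frog model,
\emph{Electron. J. Probab.} \textbf{7} (2002), no.~16.

\bibitem{AMPR}
O.~S.~M. Alves, F.~P. Machado, S.~Yu. Popov and K.~Ravishankar,
The shape theorem for the frog model with random initial configuration,
\emph{Markov Process. Related Fields} \textbf{7} (2001), 525--539.

\bibitem{HJJ16}
C.~Hoffman, T.~Johnson and M.~Junge,
From transience to recurrence with Poisson tree frogs,
\emph{Ann. Appl. Probab.} \textbf{26} (2016), 1620--1635.

\bibitem{HJJ17}
C.~Hoffman, T.~Johnson and M.~Junge,
Recurrence and transience for the frog model on trees,
\emph{Ann. Probab.} \textbf{45} (2017), 2826--2854.

\bibitem{JJ}
T.~Johnson and M.~Junge,
Stochastic orders and the frog model,
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{54} (2018),
1013--1030.

\bibitem{JR}
T.~Johnson and L.~T. Rolla,
Sensitivity of the frog model to initial conditions,
\emph{Electron. Commun. Probab.} \textbf{24} (2019), no.~29; arXiv:1809.03082.

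\bibitem{Woess}
W.~Woess,
\emph{Random Walks on Infinite Graphs and Groups},
Cambridge Tracts in Mathematics 138, Cambridge University Press, 2000.

\end{thebibliography}

\end{document}
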